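\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ch}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Cotangent Bundles of Flag Varieties and Simplicial Complexes]{Cohomology of Cotangent Bundles of Flag Varieties and Simplicial Complexes}
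\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple algebraic group over $\C$ and let $\cL$ be a line bundle on its flag variety. The cohomology of the pullback of $\cL$ to the cotangent bundle is a graded $G$-module whose Euler characteristic is given by Lusztig's $q$-analog of weight multiplicity. We show that the individual cohomology groups are universal. In each classical series, the cohomology of any finite simplicial complex occurs, up to a shift, as the whole of the initial graded piece, for a group whose rank is polynomial in the numbers of vertices and facets. The same complexes are realized by the Dolbeault cohomology of $\cL$. It follows that deciding the vanishing of one graded piece, or of one Dolbeault group, is PSPACE-complete. In particular, unless $\mathrm{PP}=\mathrm{PSPACE}$, their dimensions are not given by any counting formula, even one with signs.
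\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple algebraic group over $\C$ with Borel subgroup $B$. A weight $\lambda$ determines a line bundle on $G/B$, and hence one on the cotangent bundle $T^*(G/B)$. The cohomology groups $H^i(\lambda)$ of the latter are graded $G$-modules. Their Euler characteristic is described by Lusztig's $q$-analogs of weight multiplicity \cite{Lu}. Brylinski \cite{Bry} used them to compute the \textbf{Brylinski-Kostant filtration} on a weight space, and Hague \cite{Ha} extended her theorem to even nilpotent elements by working on partial flag varieties. These groups are also a standard tool for proving normality of nilpotent orbit closures \cite{Bro94}, \cite{So}.

Most of what is known about $H^i(\lambda)$ takes the form of a vanishing theorem. After work of Hesselink \cite{He} and Andersen and Jantzen \cite{AJ}, Broer \cite{Bro93}, \cite{Bro94} found all $\lambda$ without higher cohomology and bounded the degrees that can occur for the remaining $\lambda$. For partial flag varieties see \cite{Bro94}, \cite{Ha}, and, in type $A$, \cite{Ka} and \cite{Gr}. When the higher cohomology vanishes, Lusztig's formula determines $H^0(\lambda)$. This leaves the basic question of computing $H^i(\lambda)$ for an arbitrary weight, as the Borel-Weil-Bott theorem does on $G/B$ itself. There is some reason to hope for an answer, since the Euler characteristic is known for every weight, and so is the Brylinski-Kostant filtration \cite{JLZ}.

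We show that these groups are as complicated as simplicial cohomology in general. To any finite simplicial complex $K$ we attach an explicit weight $\lambda$ of a classical group and a degree $k$. All of the groups $H^i(\lambda)$ vanish in degrees less than $k$, and in degree $k$ they are the reduced cohomology groups of $K$, up to a shift in $i$ (Theorem \ref{th:main}). The rank of the group is polynomial in the numbers of vertices and facets of $K$.

In section \ref{sec:cons} we prove the same statement for the \textbf{Dolbeault cohomology} groups $H^i(G/B,\Omega^k\otimes\cL)$. These were computed by Bott \cite{Bo} on projective spaces and studied by Snow \cite{Sn} on Grassmannians and quadrics. We then show that deciding whether one of our groups vanishes is PSPACE-complete. The formulas of Bott, Kostant and Lusztig are signed counts of explicit combinatorial objects. Unless $\mathrm{PP}=\mathrm{PSPACE}$, no formula of that kind computes the cohomology of line bundles on $T^*(G/B)$ for all weights and all ranks.

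There are earlier results of a similar flavor. Polo \cite{Po} realized every polynomial with nonnegative integer coefficients and constant term $1$ as a Kazhdan-Lusztig polynomial. The homology of some special complexes, the matching and chessboard complexes, is known to appear in weight spaces of equivariant syzygies \cite{JW}, \cite{RR}. Our proof borrows from the work of Zelevinsky \cite{Ze} and Akin \cite{Ak} on the BGG resolution and the Jacobi-Trudi identity, and from the recursion for flagged Schur functions in \cite{Wa}. The encoding of a simplicial complex by a bipartite graph is taken from \cite{NR}, and the complexity statement depends on a theorem of Rudolph \cite{Ru}.

The weights we construct are far from dominant. Our results therefore do not address the vanishing problem of \cite{Ha} for dominant weights on $T^*(G/P)$, nor the Dolbeault cohomology of ample line bundles. Two examples are worked out in section \ref{sec:examples}.

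\section{Notation} \label{sec:notation}

All groups and vector spaces are over $\C$. Let $G$ be a connected reductive group with Borel subgroup $B$, maximal torus $T\subseteq B$ and Weyl group $W$. Let $\g\supseteq\bb\supseteq\n$ be the Lie algebras of $G$, $B$ and the unipotent radical of $B$. The roots in $\n$ are the positive roots, $\rho$ is their half sum, and $w*\lambda:=w(\lambda+\rho)-\rho$. A weight is \textbf{regular} if no coroot vanishes on it, and \textbf{singular} otherwise. For dominant $\mu$ let $V(\mu)$ be the irreducible module of highest weight $\mu$.

For a finite-dimensional $B$-module $M$ let $\cL(M)$ be the sheaf of sections of $G\times^BM$, and put $\cL(\lambda):=\cL(\C_{-\lambda})$. The tangent and cotangent sheaves of $G/B$ are $\cT=\cL(\n^*)$ and $\Omega=\cL(\n)$. To avoid signs we mostly work with the covariant functors
$$\cH_i(M):=H^i\big(G/B,\,\cL(M^*)\big)^*.$$
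They take short exact sequences to long exact sequences, and $\cH_i(M\otimes V)=\cH_i(M)\otimes V$ if $V$ is a $G$-module. We call $M$ \textbf{acyclic} if all $\cH_i(M)$ vanish.

We use three standard facts, cf.\ \cite{Bo}, \cite{Ko}. The first is the Borel-Weil-Bott theorem. If $\lambda+\rho$ is singular then $\C_\lambda$ is acyclic. If $w*\lambda$ is dominant then $\cH_i(\C_\lambda)$ is $V(w*\lambda)$ for $i=l(w)$ and is zero otherwise. The second is the natural isomorphism
\begin{equation} \label{eq:lie}
\Hom_G\big(V,\cH_i(M)\big)\;\cong\;H_i(\n,\,V^*\otimes M)^T
\end{equation}
for a $G$-module $V$, which is compatible with long exact sequences. For the third, let $P\supseteq B$ be a parabolic subgroup with Levi factor $L\supseteq T$, and write $\cH^L_i$ for the functors attached to $L$. If the unipotent radical of $P$ acts trivially on $M$ and $M'$ is a $P$-module, the Leray spectral sequence of $G/B\to G/P$ reads
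\begin{equation} \label{eq:leray}
\cH_i\big(\cH^L_j(M)\otimes M'\big)\;\Longrightarrow\;\cH_{i+j}(M\otimes M').
\end{equation}

Weights of classical groups are written in the usual coordinates $\epsilon_p$. Set $\|y\|:=\sum_p|y_p|$ and $\N:=\{0,1,2,\ldots\}$.

For $GL_m$ we take $B$ upper triangular and replace $\rho$ by $(m-1,\ldots,1,0)$. For $y\in\Z^m$ put
$$\ch{y}:=\C_{y-\rho},\qquad \inv(y):=\#\{(p,q): p<q,\ y_p<y_q\}.$$
For a set $Y=\{y_1>\cdots>y_m\}$ of integers put $V[Y]:=V\big((y_1,\ldots,y_m)-\rho\big)$. Thus $\ch{y}$ is acyclic if $y$ has a repeated entry. If $y$ is an ordering of $Y$, the only nonzero $\cH_i(\ch{y})$ is $V[Y]$, for $i=\inv(y)$.

A simplicial complex $K$ on a finite set is a nonempty family of subsets, closed under taking subsets. Its maximal members are its \textbf{facets}. Reduced homology and cohomology have coefficients in $\C$. The \textbf{independence complex} $I(\Gamma)$ of a graph $\Gamma$ consists of the sets of vertices that contain no edge.

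\section{Cohomology for arbitrary weights} \label{sec:main}

\subsection{Definitions and background}

Let $G$ be semisimple and let $\pi:T^*(G/B)\to G/B$ be the bundle map. Since $\pi$ is affine, the group $H^i(\lambda):=H^i\big(T^*(G/B),\pi^*\cL(\lambda)\big)$ is the direct sum over $j\geq0$ of the finite-dimensional $G$-modules
$$H^i_j(\lambda):=H^i\big(G/B,\;S^j\cT\otimes\cL(\lambda)\big)=\cH_i(S^j\n\otimes\C_\lambda)^*.$$

Let $p_q(\gamma)$ be the polynomial whose $q^j$-coefficient counts the multisets of $j$ positive roots with sum $\gamma$. For dominant $\mu$ and arbitrary $\lambda$, Lusztig's $q$-analog is
$$m^\lambda_\mu(q):=\sum_{w\in W}(-1)^{l(w)}p_q(w*\mu-\lambda).$$
Additivity of the Euler characteristic gives
\begin{equation} \label{eq:euler}
m^\lambda_\mu(q)=\sum_{i,j}(-1)^i\dim\Hom_G\big(V(\mu)^*,H^i_j(\lambda)\big)\,q^j .
\end{equation}
The following theorem says when only the terms with $i=0$ survive.

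\begin{theorem} (Broer, \cite{Bro93}, \cite{Bro97}) We have $H^i(\lambda)=0$ for all $i>0$ if and only if $\lambda(\beta^\vee)\geq-1$ for every positive root $\beta$.
\end{theorem}

\subsection{Main result}

Outside of Broer's range the situation is very different.

\begin{theorem} \label{th:main}
Let $K$ be a simplicial complex with $r$ facets on a set of $s\geq1$ elements. Put
$$k:=s(r^2+rs+1),\qquad N:=(r+s+1)(rs+2),\qquad n:=2N+1.$$
There are an integer $c$ and a vector $\lambda\in\Z^n$, with $\sum_p\lambda_p=0$ and all $|\lambda_p|<n$, such that the following hold for every simple group $G$ of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$.
\begin{enumerate}[(i)]
\item $H^i_j(\lambda)=0$ for all $i$ and all $j<k$.
\item For all $i$, the group $G$ acts trivially on $H^i_k(\lambda)$, and
$$H^i_k(\lambda)\;\cong\;\widetilde H^{\,i-c}(K).$$
\end{enumerate}
Both $c$ and $\lambda$ can be computed in polynomial time from the list of facets of $K$.
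\end{theorem}

Taking $K$ to be a wedge of spheres, we obtain

\begin{corollary}
Let $d_0,\ldots,d_t$ be any nonnegative integers. In each classical series there are $G$, $\lambda$, $k$ and $c$ such that $\dim H^{c+i}_k(\lambda)=d_i$ for $0\leq i\leq t$, and all other groups $H^i_j(\lambda)$ with $j\leq k$ vanish.
\end{corollary}

\begin{remark} \label{rem:euler}
In the setting of Theorem \ref{th:main}, equation (\ref{eq:euler}) gives
$$m_0^\lambda(q)\equiv(-1)^c\,\widetilde\chi(K)\,q^k \pmod{q^{k+1}},$$
where $\widetilde\chi$ is the reduced Euler characteristic. For $\mu\neq0$ it gives $m^\lambda_\mu(q)\equiv0 \pmod{q^{k+1}}$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Outline of proof}

We first replace $K$ by the independence complex of a bipartite graph $\Gamma$. From $\Gamma$ we build a character $\ch{x}$ and an irreducible module $V[Z]$ for a group $GL_m$, and we study the multiplicity of $V[Z]$ in $\cH_*(S^k\n\otimes\ch{x})$.

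A monomial in matrix units has a degree in each row. Filtering $S^k\n$ and $S^k\g$ by these degrees gives pieces whose homology can be computed exactly by a Pieri rule (Lemma \ref{lem:pieri}). For $S^k\g$ we find one line for each set of vertices of $\Gamma$. For $S^k\n$ we find just the lines that belong to independent sets (Proposition \ref{pr:pieces}). The BGG resolution shows that the lines for $S^k\g$ form the chain complex of a simplex (Proposition \ref{pr:simplex}), so those for $S^k\n$ form the chain complex of $I(\Gamma)$.

Finally we embed $GL_m$ in a larger group, in such a way that $V[Z]$ contributes a trivial module and nothing else contributes in degrees up to $k$.

\subsubsection{The graph}

Let $b_1,\ldots,b_s$ be the elements of the underlying set of $K$. Introduce one new vertex $a_u$ for each facet $K_u$, $1\leq u\leq r$. Let $\Gamma$ be the bipartite graph in which $a_u$ is joined to $b_v$ when $b_v\notin K_u$. The following lemma is known, cf.\ \cite{NR}; we include the short proof.

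\begin{lemma} \label{lem:graph}
$\widetilde H_{j}(I(\Gamma))\cong\widetilde H_{j-1}(K)$ for all $j$.
\end{lemma}

\begin{proof}
In the augmented chain complex of $I(\Gamma)$, consider the subcomplex spanned by the independent sets $\sigma$ for which $\tau:=\sigma\cap\{b_1,\ldots,b_s\}$ lies in $K$. Filter it by $|\tau|$. The part with a given $\tau$ is a shift of the augmented chain complex of the simplex on the nonempty set $\{a_u:\tau\subseteq K_u\}$. Hence the subcomplex is exact.

The quotient is spanned by the subsets $\tau\notin K$ of $\{b_1,\ldots,b_s\}$. It is the chain complex of the full simplex on this set relative to $K$, whose homology in degree $j$ is $\widetilde H_{j-1}(K)$.
\end{proof}

\subsubsection{A Pieri rule}

Until section \ref{sub:end} we take $G=GL_m$. Let $E=\C^m$ have basis $e_1,\ldots,e_m$. For $0\leq j\leq m$ let $W_j\subseteq E^*$ be the span of $e_{j+1}^*,\ldots,e_m^*$. Let $P_j\supseteq B$ be the parabolic subgroup with Levi factor $GL_1^{\,j}\times GL_{m-j}$. Then $W_{j'}$ is a $P_j$-module for all $j'\leq j$, and the unipotent radical of $P_j$ acts trivially on $W_j$.

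\begin{definition}
Let $y,y'\in\Z^m$ and $g\in\N$. We say that $y\to y'$ is a \textbf{$(j,g)$-move} if
\begin{enumerate}[(a)]
\item the entries $y_{j+1},\ldots,y_m$ are distinct;
\item $y'_p=y_p$ for $p\leq j$, $\;y'_p\leq y_p$ for $p>j$, and $\|y-y'\|=g$;
\item $y'_p>y_q$ whenever $p,q>j$ and $y_p>y_q$.
\end{enumerate}
\end{definition}

Note that a $(j,g)$-move preserves the relative order of the last $m-j$ entries.

\begin{lemma} \label{lem:pieri}
Let $j_1\geq\cdots\geq j_t$. Then
$$\cH_i\big(\ch{y}\otimes S^{g_1}W_{j_1}\otimes\cdots\otimes S^{g_t}W_{j_t}\big)\;\cong\;\bigoplus\cH_i(\ch{y^t}),$$
where the sum runs over all sequences $y=y^0\to y^1\to\cdots\to y^t$ whose $l$-th step is a $(j_l,g_l)$-move.
\end{lemma}

\begin{proof}
By induction it suffices to show, for any $P_j$-module $M'$, that
$$\cH_i(\ch{y}\otimes S^gW_j\otimes M')\cong\bigoplus_{y'}\cH_i(\ch{y'}\otimes M'),$$
summed over the $(j,g)$-moves $y\to y'$. Apply (\ref{eq:leray}) to $P_j$. If (a) fails, both sides vanish. Otherwise the left side is $\cH_{i-d}(U\otimes S^gW_j\otimes M')$, where $d=\inv(y_{j+1},\ldots,y_m)$ and $U$ is the irreducible $P_j$-module attached to $\ch{y}$ by the Borel-Weil-Bott theorem for the Levi factor.

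The module $W_j$ is the dual of the standard representation of $GL_{m-j}$. Conditions (b) and (c) are the interlacing conditions of Pieri's rule, shifted by $\rho$. Hence $U\otimes S^gW_j$ is the direct sum of the irreducible modules $U'$ attached to the characters $\ch{y'}$. Each $y'$ gives the same number $d$, so a second use of (\ref{eq:leray}) shows that $\cH_{i-d}(U'\otimes M')\cong\cH_i(\ch{y'}\otimes M')$.
\end{proof}

\subsubsection{The construction} \label{sub:constr}

Put $D:=rs+1$. To each vertex $z$ of $\Gamma$ attach two integers $z^-<z^+$ in $[0,D]$ by
$$a_u^-:=(u-1)s,\qquad a_u^+:=us,\qquad b_v^-:=0,\qquad b_v^+:=D.$$
The sum of these $2(r+s)$ integers is $k$. For $1\leq e\leq D$ let $t_e$ be the number of them that are at least $e$. Thus $\sum_et_e=k$. Explicitly, $t_D=s$, and
$$t_e=s+2(r-u)+1\qquad\text{if }e=(u-1)s+v\text{ with }1\leq u\leq r,\ 1\leq v\leq s.$$

Let $m:=2(r+s)+k$. We divide the positions $1,\ldots,m$ into $2(r+s)$ \textbf{sources} and $k$ \textbf{sinks}. Each vertex $z$ has two sources $z'$ and $z''$. From left to right, the sources are
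$$a_1',\ldots,a_r',\quad b_1',b_1'',\ \ldots,\ b_s',b_s'',\quad a_1'',\ldots,a_r''.$$
The sinks are divided into $D$ \textbf{columns}, and column $e$ has $t_e$ sinks. If $e=(u-1)s+v$ as above and $a_ub_v$ is an edge of $\Gamma$, we place $r-u+v$ of the sinks of column $e$ between $b_v'$ and $b_v''$. All remaining sinks are placed to the right of $a_r''$. Sinks placed in the same gap are listed in any order.

Choose pairwise disjoint intervals of integers
$$[\xi_z,\ \xi_z+D]\subseteq[1,N],\qquad [\zeta_e,\ \zeta_e+t_e]\subseteq[-N,-1],$$
one for each vertex $z$ and one for each column $e$. This is possible because $(r+s)(D+1)\leq N$ and $k+D\leq N$. Define $x\in\Z^m$ as follows. Both sources of $z$ have the entry $\xi_z$. The sinks of column $e$ have, from left to right, the entries $\zeta_e+t_e,\ldots,\zeta_e+1$.

Let $Z$ be the set of $m$ integers consisting of
$$\xi_z+z^-,\ \ \xi_z+z^+\quad\text{for all }z,\qquad\qquad \zeta_e,\ldots,\zeta_e+t_e-1\quad\text{for all }e.$$
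One passes from $x$ to $Z$ by raising the positive entries by a total of $k$ and lowering the negative entries by a total of $k$. Hence
\begin{equation} \label{eq:norm}
\sum_{i\in Z}i=\sum_px_p\qquad\text{and}\qquad\sum_{i\in Z}|i|=\|x\|+2k.
\end{equation}

For a set $\sigma$ of vertices of $\Gamma$, let $\gamma^\sigma\in\N^m$ be zero on the sinks, and put
$$(\gamma^\sigma_{z'},\gamma^\sigma_{z''}):=\begin{cases}(z^+,z^-)&\text{if }z\notin\sigma,\\ (z^-,z^+)&\text{if }z\in\sigma.\end{cases}$$
The vectors $x+\gamma^\sigma$ are all orderings of a single set $Y$ of $m$ integers. The two elements of $Y$ in the interval of a vertex $z$ are adjacent in $Y$. Therefore, with $c_0:=\inv(x+\gamma^\emptyset)$, we have
\begin{equation} \label{eq:inv}
\inv(x+\gamma^\sigma)=c_0+|\sigma|.
\end{equation}

Write $\gamma\succeq\gamma'$ if $\gamma-\gamma'$ is a sum of positive roots, possibly empty.

\begin{lemma} \label{lem:order}
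If $\gamma^\sigma\succeq\gamma^\tau$ and $\sigma\neq\tau$, then $|\sigma|<|\tau|$.
\end{lemma}

\begin{proof}
We have $\gamma^\emptyset-\gamma^\sigma=\sum_{z\in\sigma}(z^+-z^-)(\epsilon_{z'}-\epsilon_{z''})$. By hypothesis each initial partial sum of this vector is at most the corresponding one for $\tau$. Let $A=\{a_1,\ldots,a_r\}$. The partial sums ending at $a_u'$, just before $a_u''$, and at $b_v'$ are respectively
$$s\,|\sigma\cap\{a_1,\ldots,a_u\}|,\qquad s\,|\sigma\cap\{a_u,\ldots,a_r\}|,\qquad s\,|\sigma\cap A|+D\,|\sigma\cap\{b_v\}|.$$
Since $D>rs$, the third shows that $\sigma\setminus A\subseteq\tau\setminus A$. The first shows that $|\sigma\cap A|\leq|\tau\cap A|$. If these two numbers are equal, the first and second together show that $\sigma$ and $\tau$ have equally many elements in each set $\{a_1,\ldots,a_u\}$, so $\sigma\cap A=\tau\cap A$. The lemma follows.
\end{proof}

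\subsubsection{The graded pieces}

For a $B$-module $M$ set
$$\cZ_i(M):=\Hom_G\big(V[Z],\;\cH_i(M\otimes\ch{x})\big).$$
For $\gamma\in\N^m$ with $\|\gamma\|=k$ and a function $\phi:\{1,\ldots,m\}\to\{0,\ldots,m\}$, set
$$M(\gamma,\phi):=\C_\gamma\otimes\bigotimes_{p}S^{\gamma_p}W_{\phi(p)}.$$
The two functions that matter are the constant $0$ and the identity. Note that $M(\gamma,\mathrm{id})\subseteq M(\gamma,0)$.

\begin{lemma} \label{lem:end}
Let $\gamma\in\N^m$ with $\|\gamma\|=k$, and let $\eta$ be $0$ or one of the vectors $\epsilon_q$. Suppose that a sequence of moves leads from $x+\gamma-\eta$ to an ordering $y$ of $Z$. Then $\gamma=\gamma^\sigma$ for some $\sigma$, and $y$ is obtained from $x+\gamma^\sigma$ by lowering every sink by $1$. In particular, $\inv(y)=c_0+|\sigma|$.
\end{lemma}

\begin{proof}
Write $y=x+\gamma-\delta$ with $\delta\in\N^m$. By (\ref{eq:norm}) we have $\|\delta\|=k$ and $\|y\|=\|x\|+\|\gamma\|+\|\delta\|$. So the triangle inequality is an equality in each coordinate. Since $x$ is positive on sources and negative on sinks, $\delta$ vanishes on the sources and $\gamma$ vanishes on the sinks.

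Thus $y_p\geq x_p$ on the sources. Let $z$ be the vertex with the highest interval. Only two elements of $Z$ are at least $\xi_z$, so these are $y_{z'}$ and $y_{z''}$. Proceeding downward through the intervals, we see that $\{y_{z'},y_{z''}\}=\{\xi_z+z^-,\xi_z+z^+\}$ for every $z$. Hence $\gamma=\gamma^\sigma$ for some $\sigma$. In the same way, proceeding upward from the lowest interval, we see that the entries of $y$ in column $e$ are $\zeta_e,\ldots,\zeta_e+t_e-1$ in some order.

The entries of $x+\gamma-\eta$ in a column are weakly decreasing from left to right. A $(j,g)$-move preserves this property. Indeed, let $p<q$ lie in the same column. If $p>j$, the move preserves the relative order of their entries. If $p\leq j$, the entry at $p$ is unchanged and the entry at $q$ does not increase. So the entries of $y$ decrease along each column, which means that every sink has been lowered by $1$. This does not change the relative order of any two entries, and the last assertion follows from (\ref{eq:inv}).
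\end{proof}

\begin{proposition} \label{pr:pieces} \quad
\begin{enumerate}[(i)]
\item For any $\phi$, we have $\cZ_i(M(\gamma,\phi))=0$ unless $\gamma=\gamma^\sigma$ and $i=c_0+|\sigma|$ for some $\sigma$.
\end{enumerate}
Now let $i=c_0+|\sigma|$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $\cZ_i(M(\gamma^\sigma,0))$ is one-dimensional.
\item $\cZ_i(M(\gamma^\sigma,\mathrm{id}))$ is one-dimensional if $\sigma\in I(\Gamma)$, and is zero otherwise.
\item The natural map $\cZ_i(M(\gamma^\sigma,\mathrm{id}))\to\cZ_i(M(\gamma^\sigma,0))$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas \ref{lem:pieri} and \ref{lem:end}.

(ii) and (iii). Let $\phi$ be $0$ or $\mathrm{id}$. By Lemma \ref{lem:pieri} we must count the sequences of moves from $x+\gamma^\sigma$ to an ordering of $Z$, with one $(\phi(p),\gamma_p^\sigma)$-move for each source $p$ and with the sources taken from right to left.

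By Lemma \ref{lem:end}, in such a sequence each sink is lowered exactly once, by $1$. By condition (c), a sink can be lowered only at a strictly later step than the next sink to its right in the same column. Hence each move lowers at most one sink in each column. The sequence is determined by the $0$--$1$ matrix recording which sources lower a sink in which columns. This matrix has row sums $\gamma^\sigma_p$ and column sums $t_e$.

There is only one such matrix. Indeed, $t_1$ is the number of nonzero rows, so the first column has a $1$ in each of them; now delete that column and repeat. So the sources that act on column $e$ are those in
$$R_e:=\{p:\gamma_p^\sigma\geq e\}.$$
Counting from the left, the $l$-th sink of column $e$ must be lowered by the $l$-th element of $R_e$.

Conversely, this prescription always satisfies (a) and (c), because all intermediate vectors have distinct entries and each step lowers entries by $1$ to values that were unoccupied before that step. It satisfies (b) exactly when each sink $q$ that is lowered by a source $p$ has $q>\phi(p)$. For $\phi=0$ this is automatic, which proves (ii).

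For $\phi=\mathrm{id}$ the condition is automatic for the sinks to the right of $a_r''$. What remains is that, for every edge $a_ub_v$ and $e=(u-1)s+v$, at least $r-u+v$ elements of $R_e$ lie weakly to the left of $b_v'$. These elements are:
\begin{itemize}
\item the sources $a'_{u+1},\ldots,a'_r$;
\item one source of each of $b_1,\ldots,b_{v-1}$;
\item the source $a_u'$ if $a_u\notin\sigma$, and the source $b_v'$ if $b_v\notin\sigma$.
\end{itemize}
Their number is $r-u+v+1-|\sigma\cap\{a_u,b_v\}|$. So the condition is that $\sigma$ contains no edge. This proves (iii).

(iv) We can pass from $\mathrm{id}$ to $0$ by lowering one value of $\phi$ by $1$ at a time. Suppose that $\phi'$ is obtained from $\phi$ by changing $\phi(p)$ from $q$ to $q-1$. We may assume that $g:=\gamma^\sigma_p>0$. Differentiation with respect to $e_q^*$ gives an exact sequence of $B$-modules
$$0\to S^gW_q\to S^gW_{q-1}\to S^{g-1}W_{q-1}\otimes\C_{-\epsilon_q}\to0.$$
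Tensoring with the remaining factors, we get an exact sequence
$$0\to M(\gamma^\sigma,\phi)\to M(\gamma^\sigma,\phi')\to Q\to0.$$
Lemma \ref{lem:pieri} applies to $Q\otimes\ch{x}$, with initial vector $x+\gamma^\sigma-\epsilon_q$. By Lemma \ref{lem:end} with $\eta=\epsilon_q$, we have $\cZ_{i+1}(Q)=0$. Hence $\cZ_i(M(\gamma^\sigma,\phi))\to\cZ_i(M(\gamma^\sigma,\phi'))$ is injective.
\end{proof}

\subsubsection{The differential}

View $\g=E\otimes E^*$ as a $G\times G$-module, so that the adjoint action is the diagonal one. Then $\n=\bigoplus_pe_p\otimes W_p$ is a $B\times B$-submodule. By a \textbf{left weight} we mean a weight of $T\times1$. The left weights of $S^k\g$ are the $\gamma\in\N^m$ with $\|\gamma\|=k$. As $T\times B$-modules, the corresponding weight spaces of $S^k\g$ and $S^k\n$ are $M(\gamma,0)$ and $M(\gamma,\mathrm{id})$.

Let $(S,\phi)$ be either $(S^k\g,0)$ or $(S^k\n,\mathrm{id})$. For $0\leq j\leq r+s$ let $F_jS$ be the sum of the left weight spaces of those weights $\gamma$ for which $\gamma\succeq\gamma^\tau$ for some $\tau$ with $|\tau|\leq j$. Put $F_{-1}S=0$ and $F_{r+s+1}S=S$. This is a filtration by $B\times B$-submodules. By Lemma \ref{lem:order}, the weight $\gamma^\sigma$ belongs to the layer $F_jS/F_{j-1}S$ with $j=|\sigma|$, and it is a minimal left weight of that layer. So projection onto left weight spaces is a surjection of $B$-modules
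\begin{equation} \label{eq:proj}
F_jS/F_{j-1}S\;\longrightarrow\;\bigoplus_{|\sigma|=j}M(\gamma^\sigma,\phi).
\end{equation}
Its kernel is filtered by modules $M(\gamma,\phi)$ in which $\gamma$ is none of the $\gamma^\sigma$. By Proposition \ref{pr:pieces} (i), the map (\ref{eq:proj}) induces an isomorphism on $\cZ_*$, and $\cZ_i(F_jS/F_{j-1}S)=0$ for $i\neq c_0+j$.

As in the construction of cellular homology, the connecting maps now make
$$C_j(S):=\cZ_{c_0+j}(F_jS/F_{j-1}S)=\bigoplus_{|\sigma|=j}\cZ_{c_0+j}\big(M(\gamma^\sigma,\phi)\big)$$
into a complex, and
\begin{equation} \label{eq:cell}
\cZ_{c_0+j}(S)\cong H_j(C(S))\qquad\text{for all }j\in\Z.
\end{equation}
By Proposition \ref{pr:pieces} (ii), the complex $C(S^k\g)$ is a direct sum of lines $C_\sigma$, one for each set $\sigma$ of vertices. By parts (iii) and (iv), the inclusion $S^k\n\subseteq S^k\g$ identifies $C(S^k\n)$ with the subcomplex $\bigoplus_{\sigma\in I(\Gamma)}C_\sigma$.

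\begin{proposition} \label{pr:simplex}
Let $|\tau|=|\sigma|-1$. The component $C_\sigma\to C_\tau$ of the differential of $C(S^k\g)$ is an isomorphism if $\tau\subset\sigma$, and is zero otherwise.
\end{proposition}

\begin{proof}
By the Cauchy formula, $S^k\g=\bigoplus_\kappa V(\kappa)\otimes V(\kappa)^*$ as a $G\times G$-module, where $\kappa$ runs over the partitions of $k$ with at most $m$ parts. The filtration $F$ comes from the filtration of each first factor $V(\kappa)$ defined by the same rule. For any $B$-module $M$, the space $\cZ_i(M\otimes V(\kappa)^*)$ is naturally the direct sum, over all sets $Y'$ of $m$ integers, of
$$\Hom_G\big(V[Y'],\cH_i(M\otimes\ch{x})\big)\otimes\Hom_G\big(V[Z],V[Y']\otimes V(\kappa)^*\big).$$
The complex $C(S^k\g)$ decomposes accordingly, compatibly with (\ref{eq:proj}). Since each $x+\gamma^\sigma$ is an ordering of $Y$, only $Y'=Y$ contributes. It therefore suffices to prove the assertion for the complex formed in the same way from the filtered module $V(\kappa)$ and the functors
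$$\mathcal Y_i(M):=\Hom_G\big(V[Y],\cH_i(M\otimes\ch{x})\big).$$

Let $\bb^-$ be the opposite Borel subalgebra. For $y\in\Z^m$ let $\Delta(y):=U(\g)\otimes_{U(\bb^-)}\C_{\rho-y}$. This Verma module is free of rank one over $U(\n)$, and $\Delta(y)$ and $\Delta(y')$ have the same central character exactly when $y'$ is a permutation of $y$. By \cite{BGG} (see also \cite{Hu}, Chapter 6), the module $V[Y]^*$ has a resolution whose $i$-th term is the sum of the $\Delta(y)$ over the orderings $y$ of $Y$ with $\inv(y)=i$. A component $\Delta(y)\to\Delta(y')$ of its differential is injective if $y$ and $y'$ differ by a transposition, and is zero otherwise. By (\ref{eq:lie}), $\mathcal Y_*(M)$ is the homology of a complex $\mathcal D(M)$, exact in $M$, with terms
$$\mathcal D_i(M)=\bigoplus_{\inv(y)=i}H_0\big(\n,\Delta(y)\otimes M\big)_{\rho-x}=\bigoplus_{\inv(y)=i}M_{y-x}.$$

All weights of $V(\kappa)$ lie in $\N^m$. Suppose that $y$ is an ordering of $Y$ with $y-x\in\N^m$. As in the proof of Lemma \ref{lem:end}, the two sources of each vertex $z$ carry the two elements of $Y$ in the interval of $z$. The entries of $y$ on the sinks are then a permutation of those of $x$, so they equal those of $x$. Thus $y=x+\gamma^\sigma$ for some $\sigma$, and
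$$\mathcal D_{c_0+j}(V(\kappa))=\bigoplus_{|\sigma|=j}V(\kappa)_{\gamma^\sigma}.$$
It follows that $\mathcal D(F_jV(\kappa))$ is the part of $\mathcal D(V(\kappa))$ in degrees at most $c_0+j$. So the complex under study is $\mathcal D(V(\kappa))$ itself, with the displayed decomposition.

If $\tau\not\subset\sigma$, then $x+\gamma^\sigma$ and $x+\gamma^\tau$ do not differ by a transposition, and the component is zero. If $\tau\subset\sigma$, the component is obtained by applying $H_0(\n,-)_{\rho-x}$ to an injection of $\g$-modules
\begin{equation} \label{eq:verma}
\Delta(x+\gamma^\sigma)\otimes V(\kappa)\hookrightarrow\Delta(x+\gamma^\tau)\otimes V(\kappa).
\end{equation}
This functor sees only the direct summands with the generalized central character of $\Delta(x)$. We show that (\ref{eq:verma}) is bijective on these summands.

The module $\Delta(x+\gamma^\sigma)\otimes V(\kappa)$ is filtered by the modules $\Delta(x+\gamma^\sigma-\gamma)$, where $\gamma$ runs over the weights of $V(\kappa)$ with multiplicity. Suppose that $x+\gamma^\sigma-\gamma$ is a permutation of $x$. Since $\gamma\in\N^m$, its entries on the sinks are negative. They are therefore all of the negative entries of $x$, and comparing sums shows that $\gamma$ vanishes on the sinks. Proceeding upward from the lowest positive interval, we see that both sources of each vertex $z$ have the entry $\xi_z$. Hence $\gamma=\gamma^\sigma$.

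So the relevant summand on the left of (\ref{eq:verma}) has the same character as $\dim V(\kappa)_{\gamma^\sigma}$ copies of $\Delta(x)$. The same holds on the right with $\gamma^\tau$, which is a permutation of $\gamma^\sigma$. The two summands thus have equal characters, and the injection between them is bijective.
\end{proof}

\begin{corollary} \label{cor:glm}
$\cZ_i(S^k\n)\cong\widetilde H_{i-c_0-2}(K)$ for all $i$.
\end{corollary}

\begin{proof}
We choose basis vectors $[\sigma]\in C_\sigma$, by induction on $|\sigma|$, so that the differential becomes the simplicial boundary $\partial$. Choose $[\emptyset]$ arbitrarily. Given the choices for smaller sets, Proposition \ref{pr:simplex} shows that the differential of a nonzero element of $C_\sigma$ is a nonzero simplicial cycle supported on the codimension one faces of $\sigma$. Such a cycle is a multiple of $\partial\sigma$, so we may rescale.

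In this basis $C(S^k\n)$ is the augmented chain complex of $I(\Gamma)$, with $\sigma$ in degree $|\sigma|$. Now apply (\ref{eq:cell}) and Lemma \ref{lem:graph}.
\end{proof}

\subsubsection{Completion of the proof} \label{sub:end}

Now let $G$ be simple of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$. Then
$$\rho=(N,N-1,\ldots,-N)+(h,\ldots,h),$$
where $h=0$, $N+\frac12$, $N+1$ or $N$, respectively.

Define $\tilde x\in\Z^n$ by concatenating three blocks. The left block lists the elements of $[-N,-1]\setminus Z$ in decreasing order. The middle block is $x$. The right block lists the elements of $[0,N]\setminus Z$ in decreasing order. Put
$$\lambda:=\tilde x-(N,N-1,\ldots,-N).$$
By (\ref{eq:norm}), the coordinates of $\tilde x$ and of $\lambda$ sum to zero, and
$$\|\tilde x\|=N(N+1)-2k.$$
Let $\tilde z$ be the ordering of $[-N,N]$ obtained from $\tilde x$ by replacing the middle block with the elements of $Z$ in decreasing order. Put
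$$c_1:=\inv(\tilde z),\qquad c:=c_0+c_1+2.$$
The bounds on $\lambda$ and the computability of $\lambda$ and $c$ are clear. Let $P\supseteq B$ be the parabolic subgroup whose Levi factor $L$ has as its roots the $\epsilon_p-\epsilon_q$ with $p$ and $q$ in the middle block.

\begin{lemma} \label{lem:sing}
Let $\gamma$ be a sum of $j\leq k$ roots of $G$, of either sign, and suppose that $\lambda+\rho+\gamma$ is regular.
\begin{enumerate}[(i)]
\item We have $j=k$, and $\tilde x+\gamma$ is an ordering of $[-N,N]$.
\item If the $k$ roots are all positive, then they are all roots of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y:=\tilde x+\gamma$, so that $\lambda+\rho+\gamma$ has the entries $h+y_p$. In type $A$ let $y':=y$. In the other types let $y'_p:=|h+y_p|-h$. By regularity the $y'_p$ are distinct integers. Moreover $|y'_p|\leq|y_p|$, with equality only if $y'_p=y_p$.

The absolute values of $2N+1$ distinct integers sum to at least $N(N+1)$, with equality only for the set $[-N,N]$. Every root $\beta$ has $\|\beta\|\leq2$. Hence
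$$N(N+1)\leq\|y'\|\leq\|y\|\leq\|\tilde x\|+2j=N(N+1)-2(k-j).$$
So equality holds throughout, which proves (i).

By (i), the coordinates of $\gamma$ sum to zero. Every positive root that is not of the form $\epsilon_p-\epsilon_q$ has positive coordinate sum. So in (ii) each of the $k$ roots is some $\epsilon_p-\epsilon_q$ with $p<q$. The equality $\|y\|=\|\tilde x\|+2k$ means that each $|y_p|$ is $|\tilde x_p|$ plus the number of these roots that involve $p$. As $y$ has an entry $0$, no root involves the unique position at which $\tilde x$ is $0$. It follows that each root $\epsilon_p-\epsilon_q$ has $\tilde x_p>0>\tilde x_q$. Thus $p$ is not in the left block and $q$ is not in the right block. Since $p<q$, both are in the middle block.
\end{proof}

\begin{proof} (of Theorem \ref{th:main})
For $j<k$, Lemma \ref{lem:sing} (i) shows that $S^j\n\otimes\C_\lambda$ is filtered by acyclic characters. This proves part (i).

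Let $\n_L$ be the quotient of $\n$ by the nilradical of $\mathrm{Lie}\,P$. By Lemma \ref{lem:sing} (ii), the kernel of $S^k\n\otimes\C_\lambda\to S^k\n_L\otimes\C_\lambda$ is filtered by acyclic characters. So (\ref{eq:leray}) gives a spectral sequence
$$\cH_i\big(\cH^L_j(S^k\n_L\otimes\C_\lambda)\big)\;\Longrightarrow\;\cH_{i+j}(S^k\n\otimes\C_\lambda).$$
The connected center of $L$ acts on the inner group by a character. As a module for $SL_m$, the inner group is the group $\cH_j(S^k\n\otimes\ch{x})$ for $GL_m$ studied above.

Consider an irreducible constituent $V[Y']$ of that group, and let $\nu$ be its highest weight for $L$. Then $\nu+\rho-(h,\ldots,h)$ is obtained from $\tilde x$ by replacing the middle block with the elements of $Y'$ in decreasing order. Also $\nu+\rho$ is conjugate under the Weyl group of $L$ to $\lambda+\rho+\gamma$ for some weight $\gamma$ of $S^k\n_L$. By Lemma \ref{lem:sing} (i), $\nu+\rho$ is singular unless $Y'=Z$. If $Y'=Z$, then $\nu+\rho=w\rho$ for a permutation $w$ of length $c_1$.

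By (\ref{eq:leray}), the constituent has the same groups $\cH_i$ as $\C_\nu$. Hence the spectral sequence is concentrated in the column $i=c_1$, where each copy of $V[Z]$ contributes one trivial $G$-module. By Corollary \ref{cor:glm},
$$\cH_i(S^k\n\otimes\C_\lambda)\cong\widetilde H_{i-c_1-c_0-2}(K)=\widetilde H_{i-c}(K),$$
with trivial action of $G$. Taking duals gives part (ii).
\end{proof}

\section{Consequences} \label{sec:cons}

\subsection{Dolbeault cohomology}

Because all lower degrees vanish, a Koszul complex carries Theorem \ref{th:main} over to differential forms.

\begin{theorem} \label{th:dolb}
Let $K$, $G$, $\lambda$, $k$ and $c$ be as constructed for Theorem \ref{th:main}. Then $\Omega^j\otimes\cL(\lambda)$ has no cohomology for $j<k$, and
$$H^i\big(G/B,\;\Omega^k\otimes\cL(\lambda)\big)\;\cong\;\widetilde H^{\,i-c-k}(K)$$
for all $i$, with trivial action of $G$.
\end{theorem}

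\begin{proof}
Suppose that every weight of a $B$-module $M$ is a sum of fewer than $k$ roots. By Lemma \ref{lem:sing} (i), the sheaf $\cL(M)\otimes\cL(\lambda)$ has no cohomology. This applies to $\bigwedge^j\n$ and $\bigwedge^j\bb$ for $j<k$, and to $\bigwedge^k\bb/\bigwedge^k\n$.

Since $\g/\bb\cong\n^*$, there is an exact Koszul complex of $B$-modules
$$0\to{\textstyle\bigwedge^k}\bb\to{\textstyle\bigwedge^{k-1}}\bb\otimes\g\to\cdots\to\bb\otimes S^{k-1}\g\to S^k\g\to S^k\n^*\to0.$$
Pass to sheaves and tensor with $\cL(\lambda)$. The $k$ middle terms then have no cohomology, because the modules $S^{k-j}\g$ give trivial bundles. Therefore
$$H^i_k(\lambda)\cong H^{i+k}\big(G/B,\,\cL({\textstyle\bigwedge^k}\bb)\otimes\cL(\lambda)\big)\cong H^{i+k}\big(G/B,\,\Omega^k\otimes\cL(\lambda)\big),$$
and Theorem \ref{th:main} applies.
\end{proof}

\subsection{The vanishing problem}

\subsubsection{Background}

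The class PSPACE consists of the decision problems that can be solved in polynomial space. A function lies in $\#\mathrm P$ if it counts objects of polynomial size that can be recognized in polynomial time. It lies in GapP if it is a difference of two such functions. These two classes are the usual precise meanings of ``combinatorial rule'' and ``signed combinatorial rule,'' cf.\ \cite{Pa}. For instance, the coefficients of $m^\lambda_\mu(q)$ for $SL_n$ lie in GapP by their definition. The class PP consists of the problems of deciding whether a GapP function is positive \cite{FFK}. One has $\mathrm{NP}\subseteq\mathrm{PP}\subseteq\mathrm{PSPACE}$, and both inclusions are expected to be strict.

The \textbf{clique complex} of a graph is the independence complex of its complement.

\begin{theorem} \label{th:rud} (Rudolph, \cite{Ru}) Given a graph and an integer $j$, it is PSPACE-complete to decide whether the clique complex of the graph has nonzero homology in degree $j$ with coefficients in $\C$.
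\end{theorem}

\subsubsection{Completeness}

In what follows $G=SL_n$, and all numerical input is written in unary. Thus the difficulty does not come from the size of the numbers.

\begin{theorem} \label{th:pspace}
Given $n$, $\lambda\in\Z^n$, $k$ and $i$, each of the following problems is PSPACE-complete.
\begin{enumerate}[(i)]
\item Decide whether $H^i_k(\lambda)\neq0$.
\item Decide whether $H^i(G/B,\Omega^k\otimes\cL(\lambda))\neq0$.
\end{enumerate}
Both problems remain PSPACE-hard if the groups are replaced by their $G$-invariants.
\end{theorem}

\begin{proof}
Let $X$ be the clique complex of a graph on $s$ vertices. In Theorem \ref{th:rud} we may assume that $j>0$ and that the graph is not complete. Let $K$ be the complex on the same vertex set whose facets are the complements of the non-edges. It has at most $\binom s2$ facets and is the Alexander dual of $X$, so $\widetilde H_j(X)\cong\widetilde H^{\,s-j-3}(K)$ by \cite{BT}. Theorems \ref{th:main} and \ref{th:dolb} now reduce the problem of Theorem \ref{th:rud} to each of our problems in polynomial time. The groups that arise are $G$-invariant. This proves all of the hardness assertions.

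To see that the problems lie in PSPACE, work with $GL_n$ and its standard module $E$. Let $M$ be $S^k\n\otimes\C_\lambda$ or $\bigwedge^k\n^*\otimes\C_\lambda$. After adding a multiple of $(1,\ldots,1)$ to $\lambda$, we may assume that $\lambda$ and all weights of $M$ lie in $\N^n$. By the Borel-Weil-Bott theorem, every irreducible constituent of $\cH_i(M)$ then occurs in $V:=E^{\otimes\|\lambda\|}$. By (\ref{eq:lie}), we must decide whether $H_i(\n,V^*\otimes M)^T\neq0$.

The Chevalley-Eilenberg complex computing this group has a monomial basis indexed by words of polynomial length. Each matrix entry of its differential is an integer that can be computed in polynomial time. The rank of an integer matrix can be computed in space polylogarithmic in the size of the matrix \cite{Mu}. Recomputing entries whenever they are needed, we obtain the ranks of the differentials in polynomial space.
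\end{proof}

\begin{corollary}
Let $f(n,\lambda,k,i)$ be the dimension of one of the two groups in Theorem \ref{th:pspace}, or the dimension of its $G$-invariants. If $f\in\#\mathrm P$, then $\mathrm{NP}=\mathrm{PSPACE}$. If $f\in\mathrm{GapP}$, then $\mathrm{PP}=\mathrm{PSPACE}$.
\end{corollary}

\begin{proof}
Deciding whether $f>0$ is PSPACE-hard. This problem lies in NP in the first case and in PP in the second.
\end{proof}

\section{Examples} \label{sec:examples}

\subsection{Example 1}

Let $K=\{\emptyset\}$, on a set with one element. Then $r=s=1$, and $\Gamma$ is a single edge $ab$. We have $D=2$, $k=3$ and $m=7$, and the columns have sizes $t_1=2$ and $t_2=1$. Call their sinks $q_1,q_2$ and $q_3$. From left to right, the positions are
$$a',\ b',\ q_1,\ b'',\ a'',\ q_2,\ q_3.$$
Choose $\xi_a=4$, $\xi_b=1$, $\zeta_1=-3$ and $\zeta_2=-5$. Then
$$x=(4,1,-1,1,4,-2,-4),\qquad Z=\{5,4,3,1,-2,-3,-5\},$$
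and $c_0=\inv(5,3,-1,1,4,-2,-4)=4$. Subtracting $\rho$ gives the weights
$$\lambda=(-2,-4,-5,-2,2,-3,-4),\qquad\mu=(-1,-1,-1,-2,-4,-4,-5)$$
of $GL_7$. The only reduced homology of $K$ is $\widetilde H_{-1}(K)=\C$. By Corollary \ref{cor:glm}, $V(\mu)^*$ occurs once in $H^5_3(\lambda)$ and occurs in no other $H^i_3(\lambda)$.

We check this against Lusztig's formula. For $w*\mu-\lambda$ to be a sum of three positive roots, it must be $\gamma^\sigma$ on the sources, and $-(1,1,1)$ or $-(2,0,1)$ on $(q_1,q_2,q_3)$. The sign of $w$ is $(-1)^{|\sigma|}$ in the first case and $-(-1)^{|\sigma|}$ in the second. The numbers of decompositions into three positive roots are as follows.
$$\begin{array}{c|cccc}
\sigma&\emptyset&\{a\}&\{b\}&\{a,b\}\\ \hline
(1,1,1)&3&2&1&0\\
(2,0,1)&2&1&0&0
\end{array}$$
The differences $1,1,1,0$ single out the independent sets, in agreement with Proposition \ref{pr:pieces}. The coefficient of $q^3$ in $m^\lambda_\mu(q)$ is $1-1-1=-1$, as predicted.

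\subsection{Example 2}

Let $K$ be the disjoint union of a point and the boundary of a triangle. Here $r=s=4$, so $k=132$ and $n=325$. The groups $\widetilde H^0(K)$ and $\widetilde H^1(K)$ are one-dimensional. For the weight $\lambda$ of Theorem \ref{th:main} we therefore have
$$H^c_{132}(\lambda)\cong\C\cong H^{c+1}_{132}(\lambda).$$
On the other hand $\widetilde\chi(K)=0$. By Remark \ref{rem:euler}, every polynomial $m^\lambda_\mu(q)$ is divisible by $q^{133}$. Thus Lusztig's $q$-analogs do not detect even the first degree in which this line bundle has cohomology.

\end{document}
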